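\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Second order Hamiltonian perturbations and closed two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of D.~Yang's theorem that, up to the second order, a Hamiltonian perturbation of an integrable system of hydrodynamic type is integrable if and only if it is quasi-trivial. The perturbation is encoded by a logarithmic two-form. Integrability says that this form is closed, and quasi-triviality says that it is exact.
\end{abstract}

\section{Introduction}

Fix a constant symmetric invertible $n\times n$ matrix $(\eta^{\alpha\beta})$ and a holomorphic function $h_0$ of $v=(v^1,\dots,v^n)$. The Hamiltonian $H_0=\int h_0(v)\,dx$ and the Poisson bracket
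\[
\{F,G\}=\int \frac{\delta F}{\delta v^\alpha}\,\eta^{\alpha\beta}\,\p_x\frac{\delta G}{\delta v^\beta}\,dx
\]
define a system of hydrodynamic type
\begin{equation}\label{hydro}
\p_t v^\alpha=\eta^{\alpha\beta}\,\p_x\frac{\p h_0}{\p v^\beta}\,.
\end{equation}
Integrals are taken over $S^1$. Repeated Greek indices are summed, and Latin ones are not.

\medskip
\noindent{\bf Standing assumption:} in some coordinates $R=(R_1,\dots,R_n)$, the Riemann invariants, system~\eqref{hydro} takes the form
\[
\p_t R_i=\lambda_i(R)\,\p_x R_i\,,\qquad \lambda_i\neq\lambda_j\quad (i\neq j).
\]

For distinct velocities, this is what integrability of~\eqref{hydro} amounts to; see Tsarev~\cite{Tsarev}. As in~\cite{Yang}, the considerations are local. Functions of $R$ are holomorphic on a polydisc $U$, which may be shrunk about its centre. An index $j$ after a comma stands for $\p_j=\p/\p R_j$, and we put
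\[
y_i:=\p_x R_i\,,\qquad a_{ij}:=\frac{\lambda_{i,j}}{\lambda_i-\lambda_j}\quad(i\neq j).
\]

A \emph{Hamiltonian perturbation} of~\eqref{hydro} is the flow, for the same bracket, of
\begin{equation}\label{pert}
H=H_0+\e H_1+\e^2H_2+\cdots,\qquad H_m=\int h_m\,dx\,,
\end{equation}
where $h_m$ is a differential polynomial, homogeneous of degree $m$ for the grading $\deg \p_x^\ell v^\alpha=\ell$. After an integration by parts,
\[
h_1=\sum_i p_i(R)\,y_i\,,\qquad h_2=\sum_{i,j}d_{ij}(R)\,y_iy_j\,,\qquad d_{ij}=d_{ji}\,.
\]
One calls $H$ \emph{$\cO(\e^N)$-integrable} if the conserved quantities $\int f_0(v)\,dx$ of~\eqref{hydro} extend to conserved quantities of $H$ modulo $\e^{N+1}$ (Definition~\ref{def-int}). Our purpose is to give a simpler proof of the following two theorems of Di Yang~\cite{Yang}.

\begin{thm}\label{thmA}
Put $\omega_{ij}:=(p_{i,j}-p_{j,i})/(\lambda_i-\lambda_j)$ for $i\ne j$. The perturbation~\eqref{pert} is $\cO(\e)$-integrable iff
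\begin{equation}\label{first}
\omega_{ij,k}-\omega_{ik,j}=a_{ij}\omega_{ik}+a_{ji}\omega_{jk}-a_{ik}\omega_{ij}-a_{ki}\omega_{kj}
\qquad(i,j,k\text{ distinct}).
\end{equation}
Suppose that the $\lambda_{i,i}$ have no zeros and that $H_1=0$. If~\eqref{pert} is $\cO(\e^2)$-integrable, then
\begin{align}
&d_{ii}=-C_i(R_i)\,\lambda_{i,i}\quad\text{for some functions $C_i$ of one variable},\label{d1}\\
&\Bigl(\frac{d_{ij}}{\lambda_i-\lambda_j}\Bigr)_{,k}
+\Bigl(\frac{d_{jk}}{\lambda_j-\lambda_k}\Bigr)_{,i}
+\Bigl(\frac{d_{ki}}{\lambda_k-\lambda_i}\Bigr)_{,j}=0
\qquad(i,j,k\text{ distinct}).\label{d2}
\end{align}
\end{thm}

By the Poincar\'e lemma, \eqref{d1}--\eqref{d2} hold iff, for some $C_i(R_i)$ and $\phi_i(R)$,
\begin{equation}\label{normal}
h_2=-\sum_i C_i(R_i)\,\lambda_{i,i}\,y_i^2
+\frac12\sum_{i\neq j}(\lambda_i-\lambda_j)(\phi_{i,j}-\phi_{j,i})\,y_iy_j\,.
\end{equation}

The second theorem concerns quasi-triviality, a notion due to Dubrovin and Zhang~\cite{DZ}. Bihamiltonian perturbations have this property in the semisimple case~\cite{DLZ}. We use the version of~\cite{Yang}. Call $K_1=\int k_1(v,v_x)\,dx$ \emph{admissible} if its variational derivatives are homogeneous of degree one. The density $k_1$ need not be polynomial, and need only be holomorphic for $v_x$ in some open set. Then $H$ is \emph{quasi-trivial up to the second order} if there are $K_0=\int k_0(v)\,dx$ and an admissible $K_1$ such that
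\begin{equation}\label{qt}
H_1=\{H_0,K_0\}\,,\qquad H_2=\{H_0,K_1\}+\tfrac12\{H_1,K_0\}\,.
\end{equation}
This says that the canonical transformation generated by $\e K_0+\e^2K_1$ takes $H_0$ to $H$ modulo $\e^3$.

\begin{thm}\label{thmB}
Suppose that the $\lambda_{i,i}$ have no zeros.
{\rm Part I.} The perturbation~\eqref{pert} is $\cO(\e^2)$-integrable iff it is quasi-trivial up to the second order. When $H_1=0$, one can take $K_0=0$.
{\rm Part II.} Every perturbation with $H_1=0$ and $h_2$ as in~\eqref{normal} is $\cO(\e^2)$-integrable.
\end{thm}

Earlier results for one and two components are in~\cite{LZ2,Du1,Du2}. For general $n$, the only proof we know is that of~\cite{Yang}. It expands the equations for integrability and for quasi-triviality into two overdetermined systems in the coordinates $v$, solves each of them case by case in Riemann invariants, and compares the answers.

We do not form these systems. Instead we observe that every $h_2$ can be written uniquely as
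\[
h_2=\Omega(\p_x,\p_t)\,,\qquad \Omega=\sum_i C_i(R)\,\dd\log y_i\wedge \dd R_i+\sigma\,,
\]
with $\sigma$ a two-form on $U$. Conditions \eqref{d1}--\eqref{d2} become $\dd\Omega=0$. Cartan's formula for the exterior derivative then shows that $\dd\Omega$ is the obstruction to integrability, and that a primitive of $\Omega$ gives $K_1$.

Several ingredients are borrowed. At the first order we follow~\cite{Yang}, with shorter computations. The densities $C_i(R_i)\,y_i\log y_i$ occur in~\cite{LZ1,Du1,Yang}, and the comparison of leading coefficients in Lemma~\ref{top} is used in~\cite{LZ1,Yang}. A relation between closedness of a two-form and involutivity of Hamiltonians is familiar from the theory of Lagrangian multiforms~\cite{LN,Ver}.

Section~\ref{sect2} collects the classical facts that we need and sets up the notation. The theorems are proved in Section~\ref{sect3}, and Section~\ref{sect4} illustrates the criterion $\dd\Omega=0$.

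\section{Preliminaries}\label{sect2}

\begin{dfn}\label{def-int}
A conserved quantity of~\eqref{hydro} is a functional $F_0=\int f_0(v)\,dx$ with $\{H_0,F_0\}=0$. The perturbation $H$ is $\cO(\e^N)$-integrable if each conserved quantity is the leading term of a series $F=\sum_m\e^mF_m$ of the type~\eqref{pert} with $\{H,F\}=\cO(\e^{N+1})$.
\end{dfn}

Besides the Poincar\'e lemma, we quote two classical results. Both also underlie~\cite{Yang}, and neither involves perturbations.

\begin{thm}[Tsarev~\cite{Tsarev}]\label{tsarev}
Under the standing assumption,
\begin{equation}\label{semi}
a_{ij,k}=a_{ik,j}\qquad(i,j,k\text{ distinct}).
\end{equation}
The Hamiltonian flows of the conserved quantities of~\eqref{hydro} are the flows $\p_sR_i=\mu_i(R)\,y_i$ with
\begin{equation}\label{mu}
\mu_{i,j}=a_{ij}\,(\mu_i-\mu_j)\qquad(i\neq j).
\end{equation}
The $n$ functions of one variable obtained by restricting each $\mu_i$ to the $R_i$-axis through the centre of $U$ can be prescribed arbitrarily.
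\end{thm}

Choose $2n$ conserved quantities whose vectors $(\mu_i,\mu_{i,i})_{i=1}^n$ form a basis of $\mathbb{C}^{2n}$ at the centre, and shrink $U$ so that they form a basis everywhere. Taking linear combinations, we see that
\begin{equation}\label{free}
\text{at any given point of $U$, the $2n$ numbers $\mu_i$, $\mu_{i,i}$ are arbitrary.}
\end{equation}
In~\cite{Yang} only generic $F_0$, having distinct $\mu_i$, are required to extend. This gives the same notion of integrability: the $F_0$ that extend form a vector space containing $H_0$, and $F_0+cH_0$ is generic for large $c$.

\begin{thm}[Darboux {\cite[Livre III, Ch.~I]{Darboux}}; see also~\cite{BJK}]\label{darboux}
Consider a holomorphic system $u_{i,j}=\Phi_{ij}(R,u_i,u_j)$, $i\neq j$, for unknowns $u_1,\dots,u_n$. Suppose that, for distinct $i,j,k$, the expression $\p_k\Phi_{ij}-\p_j\Phi_{ik}$ vanishes identically in $(R,u)$ once the derivatives of $u$ are eliminated by means of the system. Then the system has a local holomorphic solution.
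\end{thm}

We write $X$, $T$, $S$ for the total derivatives $\p_x$, $\p_t$, $\p_s$, where $t$ is the time of~\eqref{hydro} and $s$ is the time of a conserved quantity $F_0$. These are commuting derivations of functions of $R,R_x,R_{xx},\dots$, and
\begin{equation}\label{bracket}
\Bigl\{\int g\,dx,\,H_0\Bigr\}=\int T(g)\,dx\,,\qquad
\Bigl\{\int g\,dx,\,F_0\Bigr\}=\int S(g)\,dx\,.
\end{equation}
Differential forms in the $2n$ variables $(R,y)$ are evaluated on them by the rule $\dd g(X)=X(g)$, and likewise for $T$ and $S$. Since $X,T,S$ commute, Cartan's formulae for a one-form $\xi$ and a two-form $\Omega$ read
\begin{align}
\dd\xi(X,T)&=X\,\xi(T)-T\,\xi(X)\,,\label{cartan1}\\
\dd\Omega(X,T,S)&=X\,\Omega(T,S)-T\,\Omega(X,S)+S\,\Omega(X,T)\,.\label{cartan2}
\end{align}
By \eqref{bracket} and~\eqref{cartan1},
\begin{equation}\label{exact}
\Bigl\{H_0,\int\xi(X)\,dx\Bigr\}=\int\dd\xi(X,T)\,dx\,,
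\end{equation}
and the same holds with $F_0,S$ in place of $H_0,T$. Note also that
\begin{equation}\label{wedge}
(\dd R_i\wedge\dd R_j)(X,T)=(\lambda_j-\lambda_i)\,y_iy_j\,.
\end{equation}
Hence \emph{a two-form $\sigma$ on $U$ is determined by the function $\sigma(X,T)$}.

\begin{lem}\label{top}
Let $c$ and $g$ be holomorphic functions of $(R,y)$.
\begin{itemize}
\item[{\rm(i)}] If $\int c\,dx=0$, then $c$ is affine in $y$.
\item[{\rm(ii)}] If $\int T(g)\,dx=\int c\,dx$, then $g_{y_iy_j}=0$ for $i\neq j$.
\end{itemize}
\end{lem}

\begin{proof}
Apply $\delta/\delta R_i$. In (i), the coefficient of $\p_x^2R_j$ is $-c_{y_iy_j}$. In (ii), the density $T(g)-c$ is $\sum_j\lambda_j\,g_{y_j}\,\p_x^2R_j$ plus a function of $(R,y)$. So the coefficient of $\p_x^3R_j$ in its variational derivative is $(\lambda_i-\lambda_j)\,g_{y_iy_j}$.
\end{proof}

\section{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}\label{sect3}

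The first order requires no assumption on $\lambda_{i,i}$.

\begin{prp}\label{order1}
The following are equivalent: {\rm(a)} $H$ is $\cO(\e)$-integrable; {\rm(b)} condition~\eqref{first} holds; {\rm(c)} $H_1=\{H_0,K_0\}$ for some $K_0=\int k_0(v)\,dx$.
\end{prp}

\begin{proof}
Put $p=\sum_ip_i\,\dd R_i$, so that $h_1=p(X)$. Note that $\omega_{ij}=\omega_{ji}$.

(a)$\Rightarrow$(b). Let $F_0+\e\int q(X)\,dx$ extend $F_0$, where $q=\sum_iq_i\,\dd R_i$. By~\eqref{exact} and Lemma~\ref{top}(i), $\dd q(X,T)=\dd p(X,S)$. This means $q_{i,j}-q_{j,i}=(\mu_i-\mu_j)\,\omega_{ij}$. Therefore, for distinct $i,j,k$,
\[
\bigl((\mu_i-\mu_j)\omega_{ij}\bigr)_{,k}
+\bigl((\mu_j-\mu_k)\omega_{jk}\bigr)_{,i}
+\bigl((\mu_k-\mu_i)\omega_{ki}\bigr)_{,j}=0\,.
\]
At a given point take $\mu_i=1$ and $\mu_j=\mu_k=0$, as~\eqref{free} allows. By~\eqref{mu}, the equation becomes
\[
(\omega_{ij,k}+a_{ik}\omega_{ij})+(a_{ki}-a_{ji})\,\omega_{jk}-(\omega_{ik,j}+a_{ij}\omega_{ik})=0\,,
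\]
which is~\eqref{first}.

(b)$\Rightarrow$(c). For a function $\kappa(R)$ put $u_i=\kappa_{,i}$. The form $p-\sum_i\lambda_iu_i\,\dd R_i$ is closed iff
\begin{equation}\label{goursat}
u_{i,j}=\omega_{ij}-a_{ij}u_i-a_{ji}u_j\qquad(i\neq j).
\end{equation}
Regard this as a system for $u$. Its compatibility expressions in Theorem~\ref{darboux} are affine in $u$. Their constant terms are
\[
(\omega_{ij,k}-a_{ij}\omega_{ik}-a_{ji}\omega_{jk})-(\omega_{ik,j}-a_{ik}\omega_{ij}-a_{ki}\omega_{kj})\,,
\]
which vanish by~\eqref{first}. Their linear parts vanish on every solution of the homogeneous system. The $n$ gradients $u_i=v^\alpha_{,i}$ are such solutions, because~\eqref{hydro} says that $\sum_i\lambda_iv^\alpha_{,i}\,\dd R_i$ is exact. They are independent at each point, so the linear parts are zero.

Thus~\eqref{goursat} has a solution. Its right side is symmetric in $i,j$, so the solution is the gradient of some $\kappa$. Then $h_1-T(\kappa)$ is a total $x$-derivative, and $k_0=-\kappa$ satisfies~(c).

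(c)$\Rightarrow$(a). Take $F_1=\{F_0,K_0\}$ and use the Jacobi identity.
\end{proof}

We turn to the second order, and assume from now on that the $\lambda_{i,i}$ have no zeros. Consider two-forms
\begin{equation}\label{Omega}
\Omega=\sum_iC_i(R)\,\dd\log y_i\wedge\dd R_i+\sigma\,,
\end{equation}
where the $C_i$ are arbitrary functions on $U$ and $\sigma$ is a two-form on $U$. Then
\begin{equation}\label{dOmega}
\dd\Omega=-\sum_i\dd\log y_i\wedge\dd C_i\wedge\dd R_i+\dd\sigma\,.
\end{equation}
On the triple $(X,T,S)$, the forms $\dd R_i$ and $\dd\log y_i$ take the values
\[
y_i\,(1,\lambda_i,\mu_i)\qquad\text{and}\qquad
\bigl(0,X(\lambda_i),X(\mu_i)\bigr)+\frac{X(y_i)}{y_i}\,(1,\lambda_i,\mu_i)\,.
\]
The last summand drops out of any wedge product containing $\dd R_i$, and all other entries are linear in $y$. It follows that $\Omega(X,T)$ and $\Omega(X,S)$ are quadratic forms in $y$. Moreover, each term of~\eqref{dOmega} contains a factor $\dd R_i\wedge\dd R_j$ with $i\ne j$, so its value is divisible by $y_iy_j$. Hence
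\begin{equation}\label{nocubes}
\dd\Omega(X,T,S)\ \text{is a cubic form in $y$ with no monomials $y_i^3$.}
\end{equation}

\begin{lem}\label{dictionary}
There is a unique form~\eqref{Omega} with $\Omega(X,T)=h_2$. It is closed iff \eqref{d1}--\eqref{d2} hold.
\end{lem}

\begin{proof}
We have $\Omega(X,T)=-\sum_{i,j}C_i\lambda_{i,j}\,y_iy_j+\sigma(X,T)$. By~\eqref{wedge}, this equals $h_2$ iff
\[
C_i=-\frac{d_{ii}}{\lambda_{i,i}}\,,\qquad
\sigma=-\sum_{i\neq j}\Bigl(\frac{d_{ij}}{\lambda_i-\lambda_j}+C_i\,a_{ij}\Bigr)\,\dd R_i\wedge\dd R_j\,.
\]
By~\eqref{dOmega}, $\Omega$ is closed iff $\dd C_i\wedge\dd R_i=0$ for all $i$ and $\dd\sigma=0$. The first condition is~\eqref{d1}. When it holds, $\sum_{i\ne j}C_ia_{ij}\,\dd R_i\wedge\dd R_j$ is closed by~\eqref{semi}, and so the second condition is~\eqref{d2}.
\end{proof}

\begin{prp}\label{order2}
Let $H_1=0$, and let $\Omega$ be as in Lemma~\ref{dictionary}. The following are equivalent: {\rm(a)} $H$ is $\cO(\e^2)$-integrable; {\rm(b)} $\dd\Omega=0$; {\rm(c)} $H_2=\{H_0,K_1\}$ for some admissible $K_1$.
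\end{prp}

\begin{proof}
Condition (a) asks that for each $F_0$ there be an $F_2$ with $\{H_0,F_2\}+\{H_2,F_0\}=0$. Any candidate can be written as $F_2=\int\bigl(\Omega(X,S)+g\bigr)\,dx$, with $g$ a quadratic form in $y$. By \eqref{bracket} and~\eqref{cartan2},
\begin{equation}\label{key}
\{H_0,F_2\}+\{H_2,F_0\}=\int\bigl(\dd\Omega(X,T,S)-T(g)\bigr)\,dx\,.
\end{equation}

(b)$\Rightarrow$(a). Take $g=0$.

(a)$\Rightarrow$(b). Suppose that~\eqref{key} vanishes. By Lemma~\ref{top}(ii), $g=\sum_ig_i(R)\,y_i^2$. Hence
\[
T(g)-X\Bigl(\sum_i\lambda_ig_iy_i^2\Bigr)
=\sum_{i,j}\bigl(g_i\lambda_{i,j}+(\lambda_j-\lambda_i)\,g_{i,j}\bigr)\,y_i^2y_j\,.
\]
By Lemma~\ref{top}(i), this cubic form equals $\dd\Omega(X,T,S)$. Its coefficient of $y_i^3$ is $g_i\lambda_{i,i}$, so~\eqref{nocubes} forces $g=0$. Thus $\dd\Omega(X,T,S)=0$ for every $F_0$.

Now fix $R,R_x,R_{xx}$ with all $y_i\neq0$. By~\eqref{mu},
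\[
S(R_i)=\mu_iy_i\,,\qquad S(y_i)=\mu_{i,i}\,y_i^2+(\text{a linear combination of }\mu_1,\dots,\mu_n)\,.
\]
So by~\eqref{free}, $S$ runs through all tangent vectors $Z$ to the $(R,y)$-space. Hence $(\iota_Z\dd\Omega)(X,T)=0$ for every $Z$. The choice $Z=y_i\,\p/\p y_i$ gives $\dd C_i\wedge\dd R_i=0$, by \eqref{dOmega} and~\eqref{wedge}. Then $\dd\Omega=\dd\sigma$, and the choice $Z=\p_k$ gives $\iota_{\p_k}\dd\sigma=0$ for all $k$, again by~\eqref{wedge}. So $\dd\Omega=0$.

(b)$\Rightarrow$(c). We have $C_i=C_i(R_i)$, and $\sigma=\dd\psi$ for a one-form $\psi$ on $U$. Therefore
\[
\Omega=\dd\xi\,,\qquad \xi=\sum_iC_i(R_i)\log y_i\;\dd R_i+\psi\,.
\]
By~\eqref{exact}, $K_1=\int\xi(X)\,dx$ satisfies $\{H_0,K_1\}=H_2$. It is admissible, since
\[
\frac{\delta K_1}{\delta R_i}=-C_i\,\frac{X(y_i)}{y_i}-C_i'\,y_i+\sigma(\p_i,X)\,.
\]

(c)$\Rightarrow$(b). Closedness can be checked on any open set, so we work on a small polydisc in $(R,y)$ on which $k_1$ is defined and all $y_i\neq0$. We have $\int T(k_1)\,dx=-\int h_2\,dx$. By Lemma~\ref{top}(ii), the Hessian of $k_1$ in $y$ is diagonal, so its $i$-th entry depends only on $R$ and $y_i$. Up to sign, this entry is the coefficient of $\p_x^2R_i$ in $\delta K_1/\delta R_i=v^\alpha_{,i}\,\delta K_1/\delta v^\alpha$. By admissibility it has degree $-1$, and thus equals $c_i(R)/y_i$ for some $c_i$. Integrating twice,
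\[
k_1=\xi(X)+b(R)\,,\qquad \xi=\sum_ic_i(R)\log y_i\;\dd R_i+\psi\,,
\]
with a function $b$ and a one-form $\psi$ on $U$. Since $T(b)$ is linear in $y$, formula~\eqref{exact} and Lemma~\ref{top}(i) show that $h_2-\dd\xi(X,T)$ is affine in $y$. Now
\[
\dd\xi=\Omega'+\sum_i\log y_i\;\dd c_i\wedge\dd R_i\,,
\]
where $\Omega'$ is of the form~\eqref{Omega}. The functions $1,\log y_1,\dots,\log y_n$ are linearly independent over the polynomials in $y$. Hence $(\dd c_i\wedge\dd R_i)(X,T)=0$ for all $i$, and $\dd\xi=\Omega'$ by~\eqref{wedge}. The quadratic form $h_2-\Omega'(X,T)$ is affine, so it is zero. By the uniqueness in Lemma~\ref{dictionary}, $\Omega=\Omega'=\dd\xi$ is closed.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
The first assertion of Theorem~\ref{thmA} is contained in Proposition~\ref{order1}. Proposition~\ref{order2} and Lemma~\ref{dictionary} give its second assertion, Part~II of Theorem~\ref{thmB}, and the equivalence in Part~I when $H_1=0$ and $K_0=0$.

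For a general $H$, each of the two properties in Part~I implies $H_1=\{H_0,K_0\}$ for some $K_0$, by Proposition~\ref{order1} or by definition. For any such $K_0$, the map $\exp(-\e\{\,\cdot\,,K_0\})$ is an automorphism of the Poisson bracket. It preserves series of the type~\eqref{pert} and their leading terms, and it sends $H$ to
\[
\widetilde H=H_0+\e^2\bigl(H_2-\tfrac12\{H_1,K_0\}\bigr)+\cO(\e^3)\,.
\]
So $H$ is $\cO(\e^2)$-integrable iff $\widetilde H$ is. By Proposition~\ref{order2}, this happens iff~\eqref{qt} holds for some admissible $K_1$.
\end{proof}

\section{Example}\label{sect4}

Take the shallow water equations $r_t=-(rw)_x$, $w_t=-r_x-ww_x$. Here $(v^1,v^2)=(r,w)$, $\eta^{12}=1$, $\eta^{11}=\eta^{22}=0$ and $h_0=-\frac12(rw^2+r^2)$. The Riemann invariants and velocities are
\[
R_1=\tfrac12w+\sqrt r\,,\quad R_2=\tfrac12w-\sqrt r\,,\quad
\lambda_1=-\tfrac32R_1-\tfrac12R_2\,,\quad\lambda_2=-\tfrac12R_1-\tfrac32R_2\,.
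\]
Let $H_1=0$ and $h_2=P(r)\,w_x^2+Q(r)\,r_x^2$. From $w_x=y_1+y_2$ and $r_x=\sqrt r\,(y_1-y_2)$ we get
\[
C_1=C_2=\tfrac23\,(P+rQ)\,.
\]
Since $n=2$, the form $\sigma$ is automatically closed. Hence the perturbation is $\cO(\e^2)$-integrable iff $P+rQ$ is constant. The long wave expansion of the water wave equations has $P=r^3/6$ and $Q=0$, and we recover its non-integrability, which was established in~\cite{Yang}.

\end{document}
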